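\documentclass[11pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\ps}{\partial_s}
\newcommand{\ninf}[1]{\|#1\|_{\infty}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator*{\osc}{osc}

\title{On Classical Solutions to the Equilibrium System\\ of Time-Inconsistent Control}
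\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic control problems whose cost depends on the initial time, on
the initial state, and nonlinearly on an expectation. Their equilibria are
described by an extended Hamilton-Jacobi-Bellman system, which is nonlocal in the
first and second derivatives of its unknowns.

We obtain classical solutions for every horizon, with no smallness condition, when
a nondegenerate diffusion is controlled. The control may act on the whole
diffusion matrix if the inconsistency comes from the initial time only, and on one
row and column of it in general. Unbounded drift controls are allowed too, with
any power growth if the cost is linear in the law of the state. They are handled
by iterating across scales the weighted Bernstein estimate that Kobeissi devised
for mean field games of controls. The solution is unique when the minimizers of
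the Hamiltonian are locally Lipschitz.

Three examples close the paper.
\end{abstract}

\section{Introduction}

A control problem is time-inconsistent when a plan that is optimal today ceases to
be optimal later. Non-exponential discounting, moving reference points and
mean-variance criteria all have this effect. Strotz \cite{Str} proposed to regard
the successive selves of the agent as the players of a game, and to look for a
feedback from which none of them wishes to deviate. The continuous-time theory was
developed by Ekeland and Lazrak \cite{EL}, Yong \cite{Yong}, and Bj\"ork, Khapko
and Murgoci \cite{BKM}.

We work in $Q=[0,T]\times\RR^d$. The control is a pair
$\pi=(\alpha,\beta)\in A\times B$, where $B$ is a compact subset of a Euclidean
space, and $A$ is either $\RR^d$ or $\{0\}$. The state follows
\begin{equation}\label{eq:SDE}
dX_s=\bigl(\alpha_s+b(s,X_s,\beta_s)\bigr)ds+\sigma(s,X_s,\beta_s)\,dW_s .
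\end{equation}
The self $\xi=(t,y)\in Q$ starts from $X_t=y$ and pays
\begin{equation}\label{eq:cost}
\EE\Bigl[\int_t^T\bigl(L(\xi,s,X_s,\alpha_s)+k(\xi,s,X_s,\beta_s)\bigr)ds
+g(\xi,X_T)\Bigr]+G\bigl(\xi,\EE[h(X_T)]\bigr),
\end{equation}
where $h$ takes its values in $\RR^n$ and $G=G(\xi,z)$. We set
$a=\frac12\sigma\sigma^T$ and
\[
\cA^{\pi}w=-\ps w-\tr\bigl(a(s,x,\beta)D^2w\bigr)
-\bigl(\alpha+b(s,x,\beta)\bigr)\cdot\nabla w ,
\]
where $\nabla$ and $D^2$ act on $x$. For a function $\Phi(\xi,s,x,\dots)$, we
denote by $\Phi^\Delta(s,x,\dots)$ its restriction to the diagonal $\xi=(s,x)$.
The two Hamiltonians are
\begin{align*}
H(s,x,p)&=\max_{\alpha\in A}\bigl\{-\alpha\cdot p-L^\Delta(s,x,\alpha)\bigr\},\\
F(s,x,p,N)&=\max_{\beta\in B}\bigl\{-\tr(a(s,x,\beta)N)-b(s,x,\beta)\cdot p
-k^\Delta(s,x,\beta)\bigr\},
\end{align*}
and $\hat\alpha(s,x,p)$, $\hat\beta(s,x,p,N)$ are controls at which these maxima
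are reached. The unknowns of the equilibrium system are $u(\xi,s,x)$ and
$\theta(s,x)$. It reads
\begin{subequations}\label{eq:EQ}
\begin{align}
&\cA^{\pi}u(\xi,\cdot)=L(\xi,s,x,\alpha)+k(\xi,s,x,\beta),
&&u(\xi,T,x)=g(\xi,x),\label{eq:u}\\
&\cA^{\pi}\theta=0,&&\theta(T,x)=h(x),\label{eq:theta}\\
&\alpha=\hat\alpha(s,x,p),\qquad\beta=\hat\beta(s,x,p,N),\label{eq:fb}
\end{align}
\end{subequations}
where, with $G_z$ evaluated at $(\xi,\theta(s,x))$,
\begin{equation}\label{eq:pN}
p=(\nabla u+G_z\cdot\nabla\theta)^\Delta,\qquad
N=(D^2u+G_z\cdot D^2\theta)^\Delta .
\end{equation}
This is the extended Hamilton-Jacobi-Bellman (HJB) system of \cite{BKM}. When the
costs do not depend on $y$ and $G=0$, it is the equilibrium HJB equation of
\cite{Yong}. Its solvability is listed as an open problem in \cite{BKM}, and the
case of a controlled diffusion is left open in \cite{Yong,WYY}. Two obstacles
stand in the way of a global theory.
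\begin{enumerate}[label={\bf\arabic*)}]
\item\label{pb:diff}
The leading coefficients of \eqref{eq:u} depend on second derivatives of the
unknown, taken on the diagonal. The system is fully nonlinear and has no
comparison principle.
\item\label{pb:grad}
When $A=\RR^d$, the drift and the running cost grow like powers of $p$. The value
function then solves an HJB equation whose source term depends nonlocally on its
own gradient.
\end{enumerate}
Obstacle \ref{pb:grad} also arises in mean field games of controls. There,
Kobeissi \cite[Section 4.3]{Kob} ran Bernstein's method with a weight which is a
function of the unknown \emph{divided by its sup norm}. The derivative of the
weight, multiplied by the Lagrangian, is a coercive term that absorbs the nonlocal
one, and the resulting gradient bound is \emph{linear} in the sup norm. We take
over this idea, together with the truncation of the controls used in \cite{Kob}.

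Our source term is too rough to be differentiated, so we put the estimate in a
two-point form. We then apply it to the difference between the value function and
one of its mollifications. Because the estimate is linear, it carries a bound on
the slopes from one scale to a much smaller one at the price of a constant factor.
A bounded number of steps brings us below the diffusive scale, where parabolic
regularity concludes.

To overcome obstacle \ref{pb:diff}, we show that the nonlocal terms obey H\"older
estimates which do not involve the continuity of the feedback. The Evans-Krylov
theory then applies to the value function.

\subsection*{Related literature}
For an uncontrolled diffusion and Hamiltonians which are Lipschitz in the
gradient, well-posedness was proved by Yong \cite{Yong}, by Wei, Yong and Yu
\cite{WYY}, and by Hern\'andez and Possama\"i \cite{HP} in a non-Markovian
setting. Quadratic growth is treated in \cite{Her} for small data. The preprints
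\cite{HYZ,WYZZ} study drift controls through entropy regularization. We refer to
\cite{HZ} for a survey.

The closest results for a controlled diffusion are those of Lei and Pun
\cite{LP1,LP2}, who also use the equations satisfied by the derivatives of $u$ in
$\xi$. They obtain local solutions, which extend globally provided that suitable a
priori estimates hold. To our knowledge, such estimates were not available for
general data, even when $A=\{0\}$. Nor do we know of a global result for general
large data with a superquadratic Hamiltonian.

Two-point versions of Bernstein's method, after a change of unknown, go back to
Barles \cite{Bar}. For superquadratic equations with rough sources, see
\cite{CC,CG,Cir}. Improving a modulus of continuity from one scale to the next is
the strategy of Cirant \cite{Cir}, who argues by duality and with the Laplacian.
Lemma \ref{lem:row} below extends a one-dimensional argument of Kruzhkov
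\cite{Kru}.

\subsection*{Organization of the paper}
The hypotheses and the statements are in Section \ref{sec:ass}. Sections
\ref{sec:diag} and \ref{sec:apriori} deal with obstacles \ref{pb:diff} and
\ref{pb:grad} respectively. The theorems are proved in Section \ref{sec:exi} and
illustrated in Section \ref{sec:appli}.

\section{Notations and assumptions}\label{sec:ass}

\subsection{Notations and definitions}
For $\vt\in(0,1)$, we write $\cC^\vt$ and $\cC^{2+\vt}$ for the parabolic H\"older
spaces $C^{\vt/2,\vt}$ and $C^{1+\vt/2,2+\vt}$ of bounded functions of $(s,x)$.
The norm and the seminorm of $\cC^\vt$ are $\|\cdot\|_\vt$ and $[\,\cdot\,]_\vt$.
We set $Q_r(s,x)=[s,s+r^2)\times B_r(x)$. A \emph{feedback} is a map
$\pi=(\alpha,\beta):Q\to A\times B$ that belongs to some $\cC^\vt$; in particular
it is bounded. \emph{Periodic} means periodic in each coordinate of $x$ and $y$.
The letter $C$ stands for constants which depend only on $T$, the dimensions and
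the constants in the assumptions. They never depend on a period.

\begin{definition}\label{def:sol}
A pair $(u,\theta)$ is a solution to \eqref{eq:EQ} on $[s_0,T]$ if the equations
hold pointwise there and if, for some $\vt$, $\theta\in\cC^{2+\vt}$ and
$\xi\mapsto u(\xi,\cdot)$ is a $C^3$ map into $\cC^{2+\vt}$, bounded together with
its derivatives. When $s_0$ is not specified, $s_0=0$.

A feedback $\pi$ is an equilibrium if the following holds for all $\xi=(t,y)$ with
$t<T$ and all $\pi'\in A\times B$. If $J_\ee$ is the cost \eqref{eq:cost} of
playing $\pi'$ on $[t,t+\ee)$ and $\pi$ afterwards, then
$\liminf_{\ee\downarrow0}\ee^{-1}(J_\ee-J_0)\ge0$.
\end{definition}
Under assumption \ref{A1} below, \eqref{eq:SDE} is well posed in law for such
controls, see \cite{SV}.

We shall use five classical results. All the diffusion matrices in them are
bounded and uniformly elliptic.
\begin{enumerate}[label={\bf R\arabic*}]
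\item\label{R:sch}
(Linear theory, \cite[Chapter IV]{LSU}.) A linear backward equation in
nondivergence form, with coefficients and source $f$ in $\cC^\vt$ and terminal
datum in $C^{2+\vt}$, has a unique bounded solution $w$. It obeys the Schauder
estimate in $\cC^{2+\vt}$. If $w(T)=0$, one also has
$\|w\|_{\vt'}+\|\nabla w\|_{\vt'}\le C'\ninf f$ for each $\vt'<1$, where $C'$
depends on $\vt'$ and on the norms of the coefficients.
\item\label{R:KS}
(Krylov-Safonov, \cite{KS}, \cite[Chapter VII]{Lie}.) If $|\alpha|\le M$ and $w$
is a bounded classical solution of $\cA^\pi w=f$, then
$\|w\|_\vt\le C_M(\ninf f+\|w(T)\|_{C^2})$. Here $\vt$ and $C_M$ do not depend on
the regularity of $\pi$.
\item\label{R:DG}
(De Giorgi-Nash-Moser, \cite[Chapter III]{LSU}, \cite{Aro}.) Let $v$ be a bounded
weak solution of $-\ps v-\divo(\tilde a\nabla v)=\divo\mathbf F+f$, with
$\tilde a$ measurable and possibly nonsymmetric. On $[s_0,\infty)\times\RR^d$, one
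has $\|v\|_\vt\le C(\ninf v+\ninf{\mathbf F}+\ninf f)$ for some $\vt$. On
$[s_1-\tau,s_1]\times\RR^d$ with $\tau\le1$ and $v(s_1)=0$, one has
$\ninf v\le C\sqrt\tau\,(\ninf{\mathbf F}+\ninf f)$.
\item\label{R:C1}
(\cite{Wang,CKS}.) Set $F_0(s,x,N)=\max_{\beta\in B}\{-\tr(a(s,x,\beta)N)\}$, with
$a$ as in \ref{A1}. There is $\vt>0$ such that, if $\ps w$ and $D^2w$ are bounded
and $-\ps w+F_0(s,x,D^2w)=f$ almost everywhere in a cylinder $Q_r$ with $r\le1$,
then
$r^{1+\vt}[\nabla w]_{\vt;Q_{r/2}}\le C(\osc_{Q_r}w+r^2\ninf f)$.
\item\label{R:EK}
(Bellman equations, \cite{Kry,Wang}, \cite[Chapter XIV]{Lie}.) Let $\vt$ be small
enough, depending on the dimension and the ellipticity. If the families
$a^\iota,b^\iota,f^\iota$ are bounded in $\cC^\vt$, then the equation
$-\ps w+\sup_\iota\{-\tr(a^\iota D^2w)-b^\iota\cdot\nabla w-f^\iota\}=0$, with a
terminal datum in $C^{2+\vt}$, has a unique solution in $\cC^{2+\vt}$. Its norm is
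bounded in terms of those of the data.
\end{enumerate}

\subsection{Assumptions}
We fix $C_0\ge1$ and $\vt_0\in(0,1)$. The first three assumptions concern the
regularity of the data, which we have not tried to optimize.
\begin{enumerate}[label={\bf A\arabic*}]
\item\label{A1}
The functions $b$ and $\sigma$ are bounded by $C_0$ and $C_0$-Lipschitz in
$(s,x,\beta)$, and $a\ge C_0^{-1}I$.
\item\label{A2}
The functions $g,h,G$ are bounded by $C_0$ in $C^6$. For $|j|\le3$, the derivative
$\partial_\xi^jk$ exists, is bounded by $C_0$, and is $C_0$-Lipschitz in all its
variables.
\item\label{A3}
For each $R>0$, the maps $\hat\alpha$ and $\hat\beta$ are $\vt_0$-H\"older
continuous on $Q\times\{|p|+|N|\le R\}$.
\end{enumerate}
A regular selection of the optimal controls, as in \ref{A3}, is also assumed in
\cite{Yong,WYY,LP1}. If $A=\{0\}$, we take $L=0$. If $A=\RR^d$, we fix $q>1$, set
$q'=q/(q-1)$, and ask for the following growth.
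\begin{enumerate}[label={\bf B}]
\item\label{B}
$L\ge C_0^{-1}|\alpha|^{q'}-C_0$ and, for $|j|\le3$, the function
$\partial^j_\xi L$ is locally Lipschitz, with
\[
|\partial_\xi^jL|+|\nabla_{\xi,s,x}\partial_\xi^jL|\le C_0(1+|\alpha|^{q'}),\qquad
|\nabla_\alpha\partial_\xi^jL|\le C_0(1+|\alpha|^{q'-1}).
\]
\end{enumerate}
In that case $H$ and any maximizer $\alpha$ in its definition satisfy
\begin{equation}\label{eq:growth}
C^{-1}|p|^q-C\le H\le C(1+|p|^q),\qquad
C^{-1}|p|^{q-1}-C\le|\alpha|\le C(1+|p|^{q-1}).
\end{equation}
The first pair follows from the bounds on $L$. The second comes from
$H=-\alpha\cdot p-L^\Delta(\alpha)$ and the first. In particular, the Lipschitz
constant of $H(s,x,\cdot)$ on $\{|p|\le R\}$ is at most $C(1+R^{q-1})$.

Assumptions \ref{A1}--\ref{A3}, and \ref{B} if $A=\RR^d$, are in force in the
whole paper. Existence will require one of two structural conditions.
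\begin{enumerate}[label={\bf S\arabic*}]
\item\label{S1}
The costs $L,k,g$ do not depend on $y$, and $G=0$.
\item\label{S2}
The entries $a_{ij}$ with $i,j\ge2$ do not depend on $\beta$.
\end{enumerate}
Condition \ref{S1} is the setting of \cite{Yong}. Condition \ref{S2} is void if
$d=1$. In higher dimension, it holds when the agent chooses the volatility of one
coordinate, such as her wealth, and its correlations with the other ones.

\subsection{Main results}
Given a feedback $\pi$, let $(u,\theta)$ solve the linear equations \eqref{eq:u}
and \eqref{eq:theta}. By \ref{R:sch} and linearity, this pair has the regularity
of Definition \ref{def:sol}, and one may differentiate \eqref{eq:u} three times in
$\xi$. We set $U(\xi,s,x)=u(\xi,s,x)+G(\xi,\theta(s,x))$ and
\begin{equation}\label{eq:defz}
\begin{gathered}
V=U^\Delta,\qquad\omega=(\partial_tU)^\Delta,\qquad\gamma=(\nabla_yU)^\Delta,\\
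\Gamma=D\gamma+(D\gamma)^T+\Bigl(-D_y^2U
+\sum_{i,j}G_{z_iz_j}\nabla\theta_i\otimes\nabla\theta_j\Bigr)^\Delta .
\end{gathered}
\end{equation}
Thus $V(t,y)$ is the cost of $\pi$ for the self $(t,y)$. All the nonlocal effects
are gathered in $\zz=(\omega,\gamma,\Gamma)$. The next two lemmas answer obstacles
\ref{pb:diff} and \ref{pb:grad}.

\begin{lemma}\label{lem:frozen}
Suppose that the data are periodic and that \ref{S1} or \ref{S2} holds. For each
$M>0$, there are $\vt_M\in(0,1)$ and $R_M>0$, independent of the period, such that
$\|\zz\|_{\vt_M}\le R_M$ for every periodic feedback with $|\alpha|\le M$.
\end{lemma}

\begin{lemma}\label{lem:apriori}
Suppose that the data are periodic, that $A=\RR^d$, and that one of the cases
\ref{c:a}, \ref{c:b}, \ref{c:d} of Theorem \ref{thm:exi} occurs. There is a
constant $P_*$, independent of $s_0$ and of the period, such that $|p|\le P_*$ for
every periodic solution to \eqref{eq:EQ} on $[s_0,T]$.
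\end{lemma}

The two theorems require no periodicity.

\begin{theorem}[Existence]\label{thm:exi}
Let $T>0$ and $d\ge1$ be arbitrary. System \eqref{eq:EQ} has a solution in each of
the following cases:
\begin{enumerate}[a)]
\item\label{c:a} \ref{S1} holds;
\item\label{c:b} \ref{S2} holds and $G=0$;
\item\label{c:c} \ref{S2} holds and $A=\{0\}$;
\item\label{c:d} $\sigma$ does not depend on $\beta$, $A=\RR^d$ and $q<2$.
\end{enumerate}
The feedback \eqref{eq:fb} associated with any solution is an equilibrium.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:uni}
Suppose that $\hat\alpha$ and $\hat\beta$ are locally Lipschitz in $(p,N)$,
uniformly in $(s,x)$. Then \eqref{eq:EQ} has at most one solution.
\end{theorem}

\begin{remark}
\begin{enumerate}[i)]
\item
Case \ref{c:a} answers the question of \cite{Yong} for bounded data and a
uniformly elliptic controlled diffusion. In case \ref{c:c}, the three sources of
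inconsistency are present together. In cases \ref{c:a} and \ref{c:b}, one may take
$A=\{0\}$, or $A=\RR^d$ with any $q>1$.
\item
We do not treat degenerate diffusions, discontinuous selections, or problems in
which \ref{S1} and \ref{S2} both fail. When $G\neq0$ and $A=\RR^d$, we only cover
case \ref{c:d}. Our bound on the contribution of $G$ is
$\ninf{\nabla V}^{2q-2}$, which reaches the size of the Hamiltonian at $q=2$.
\end{enumerate}
\end{remark}

\section{The equation on the diagonal and the proof of Lemma \ref{lem:frozen}}
\label{sec:diag}

We first identify the equation solved by $V$. Its terminal value is
$V_T(x)=g((T,x),x)+G((T,x),h(x))$, which is bounded in $C^3$ and does not depend
on the feedback.

\begin{lemma}\label{lem:diag}
For any feedback, the fields $p$ and $N$ of \eqref{eq:pN} satisfy
$p=\nabla V-\gamma$ and $N=D^2V-\Gamma$, and
\begin{equation}\label{eq:linV}
-\ps V+\omega-\tr\bigl(a(D^2V-\Gamma)\bigr)-(\alpha+b)\cdot(\nabla V-\gamma)
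=L^\Delta+k^\Delta .
\end{equation}
If moreover \eqref{eq:fb} holds, then
\begin{equation}\label{eq:HJB}
-\ps V+F(s,x,\nabla V-\gamma,D^2V-\Gamma)+H(s,x,\nabla V-\gamma)+\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $\ps V=\omega+(\ps u+G_z\cdot\ps\theta)^\Delta$ and
$\nabla V=\gamma+p$. It also gives $D\gamma=(D_x\nabla_yU+D^2_yU)^\Delta$, and
\[
D^2V=(D^2_xU-D^2_yU)^\Delta+D\gamma+(D\gamma)^T=N+\Gamma .
\]
Adding \eqref{eq:u} to the scalar product of \eqref{eq:theta} with $G_z$, and
taking $\xi=(s,x)$, we get \eqref{eq:linV}. Equation \eqref{eq:HJB} follows from
the definition of $\hat\alpha$ and $\hat\beta$.
\end{proof}

The field $\Gamma$ contains derivatives in $x$ of solutions to linear equations.
Such derivatives need not be bounded if the diffusion is merely measurable.
Condition \ref{S2} rules this out.

\begin{lemma}\label{lem:row}
Assume \ref{S2}, and let the data and the feedback be periodic. There is
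$\vt_1\in(0,1)$ such that every periodic classical solution of
$-\ps w-\tr(a(s,x,\beta(s,x))D^2w)=f$ on $[s_0,T]$ satisfies
\begin{equation}\label{eq:row}
\ninf{\nabla w}+r^{\vt_1}[\nabla w]_{\vt_1}
\le C\bigl(r^{-1}\ninf w+r\ninf f+\|w(T)\|_{C^2}\bigr),\qquad 0<r\le1 .
\end{equation}
Neither $\vt_1$ nor $C$ depends on the feedback.
\end{lemma}

\begin{proof}
We subtract $w(T,\cdot)$ from $w$, extend the result by zero for $s>T$, and
rescale parabolically by $r$. This does not increase the Lipschitz constants of
the entries $a_{ij}$, $i,j\ge2$. It is then enough to prove
$\|\nabla w\|_{\vt_1}\le C(\ninf w+\ninf f)$ on $[s_0,\infty)\times\RR^d$. We set
$\mathcal N=\ninf f+\ninf{\nabla w}$.

\emph{First step: the derivative $v=\partial_1w$.}
Define $\tilde a_{11}=a_{11}$ and, for $i,j\ge2$, $\tilde a_{1j}=2a_{1j}$,
$\tilde a_{i1}=0$, $\tilde a_{ij}=a_{ij}$. The symmetric part of $\tilde a$ is
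$a$. For $i,j\ge2$ we have, in the sense of distributions,
\[
\partial_1(a_{ij}\partial_{ij}w)=\partial_i(a_{ij}\partial_jv)
+\partial_i(\partial_1a_{ij}\,\partial_jw)-\partial_1(\partial_ia_{ij}\,\partial_jw).
\]
Differentiating the equation in $x_1$ therefore gives
$-\ps v-\divo(\tilde a\nabla v)=\divo\mathbf F$ with
$|\mathbf F|\le C\mathcal N$. By \ref{R:DG}, $[v]_{\vt_1}\le C\mathcal N$ for some
$\vt_1\in(0,1)$. Caccioppoli's inequality then yields, for all cylinders of radius
$\rho\le1$,
\begin{equation}\label{eq:morrey}
\frac1{|Q_\rho|}\int_{Q_\rho}|\nabla v|^2\le C\mathcal N^2\rho^{2\vt_1-2}.
\end{equation}

\emph{Second step: the full gradient.}
Let $a^0$ be the block diagonal matrix with blocks $1$ and $(a_{ij})_{i,j\ge2}$.
It is Lipschitz and uniformly elliptic, and $-\ps w-\tr(a^0D^2w)=f_0$ with
$|f_0|\le|f|+C|\nabla v|$. Let $\mathcal Z(s,x;s',x')$ be the fundamental solution
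of this operator, and $\mathcal G_\tau(x)=\tau^{-d/2}e^{-|x|^2/(C\tau)}$. For
$\tau=s'-s\le2$, we know from \cite[Section IV.13]{LSU} that
$|\nabla\mathcal Z|\le C\tau^{-1/2}\mathcal G_\tau(x-x')$. Moreover, moving $(s,x)$
by a parabolic distance $\delta\le\sqrt\tau/2$ changes $\nabla\mathcal Z$ by at
most $C\delta\tau^{-1}\mathcal G_\tau(x-x')$. By \eqref{eq:morrey},
\[
\int_{s+\tau}^{s+2\tau}\!\!\int_{\RR^d}\mathcal G_\tau(x-x')\,|f_0(s',x')|\,dx'ds'
\le C\mathcal N\tau^{(1+\vt_1)/2},\qquad\tau\le1 .
\]
Consider two points at parabolic distance $\delta\le1/4$. We write Duhamel's
formula from a common time, one unit after the later point, and cut the time
integral into dyadic pieces. The values of $\nabla w$ at the two points then
differ by at most
\[
C\delta\ninf w+C\mathcal N\sum_{\tau\le C\delta^2}\tau^{\vt_1/2}
+C\mathcal N\delta\sum_{\tau\ge\delta^2}\tau^{(\vt_1-1)/2}
\le C(\ninf w+\mathcal N)\,\delta^{\vt_1},
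\]
where the sums run over dyadic $\tau$. Hence
$[\nabla w]_{\vt_1}\le C(\ninf w+\ninf f+\ninf{\nabla w})$. The last term is
absorbed by means of
$\ninf{\nabla w}\le\ee[\nabla w]_{\vt_1}+C_\ee\ninf w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frozen}]
Let $w$ be a component of $\theta$, or $\partial_\xi^ju(\xi,\cdot)$ with
$|j|\le3$. Since $|\alpha|\le M$, we have $\ninf{\cA^\pi w}\le C_M$ and
$\|w(T)\|_{C^2}\le C$. By \ref{R:KS}, $w$ is bounded in some $\cC^\vt$, uniformly
in $\xi$ and in the feedback. Under \ref{S2}, so is $\nabla w$: we move the drift
to the right-hand side and absorb it by taking $r$ small in \eqref{eq:row}.

If $\Phi(\xi,\cdot)$ is bounded in $\cC^\vt$ and $\nabla_\xi\Phi$ is bounded, then
$\Phi^\Delta$ is bounded in $\cC^\vt$. This gives the bound on $\omega$, and under
\ref{S2} the bounds on $\gamma$ and $\Gamma$. Under \ref{S1}, the function $U=u$
does not depend on $y$, so that $\gamma=0$ and $\Gamma=0$.
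\end{proof}

\section{A priori estimates and the proof of Lemma \ref{lem:apriori}}
\label{sec:apriori}

In this section $A=\RR^d$ and the data are periodic. We set $\kappa=0$ if $G=0$,
and $\kappa=1$ otherwise.

\subsection{A priori estimates on $V$}
A self can deviate only for an instant, so the equilibrium cost cannot be compared
with the cost of doing nothing. We rely instead on the divergence structure of
$\Gamma$.

\begin{lemma}\label{lem:sup}
Under the hypotheses of Lemma \ref{lem:apriori}, the functions $V$, $\theta$ and
$\partial_\xi^ju$, $|j|\le3$, are bounded by $C$.
\end{lemma}

\begin{proof}
Let $\mathcal E\ge0$ solve $\cA^\pi\mathcal E=|\alpha|^{q'}$ with
$\mathcal E(T)=0$. The maximum principle and \ref{B} give $|\theta|\le C$,
$u\ge C_0^{-1}\mathcal E-C$ and $|\partial_\xi^ju|\le C(1+\mathcal E)$. Taking
$\xi=(s,x)$ in the second inequality, and setting $m(s)=1+\ninf{V(s)}$, we obtain
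\begin{equation}\label{eq:m}
V\ge-C,\qquad|\partial_\xi^ju(\xi,s,x)|\le Cm(s).
\end{equation}
It remains to bound $V$ from above. Fix $\bar\beta\in B$ and consider the
Lipschitz matrix $\bar a=a(s,x,\bar\beta)$. We have
$F\ge-\tr(\bar aN)-C(1+|p|)$. By \eqref{eq:defz} and \eqref{eq:m},
\[
\bigl|\tr(\bar aN)-\divo\bigl(\bar a(\nabla V-2\gamma)\bigr)\bigr|
\le C\bigl(m+|p|+\kappa|\nabla\theta|^2\bigr).
\]
Thus \eqref{eq:HJB} implies
\[
-\ps V-\divo(\bar a\nabla V)+H(s,x,p)
\le-2\divo(\bar a\gamma)+C\bigl(m+|p|+\kappa|\nabla\theta|^2\bigr).
\]
If $\kappa=1$, we are in case \ref{c:d} and $\bar a=a$. Then \eqref{eq:theta},
\eqref{eq:growth} and Young's inequality give
\[
-\ps|\theta|^2-\divo(\bar a\nabla|\theta|^2)
\le-C_0^{-1}|\nabla\theta|^2+C(1+|p|^{2q-2}),
\]
with $2q-2<q$. In all cases, we may choose a constant $C'$ such that
$Y=V+\kappa C'|\theta|^2+C'$ satisfies $m\le\max_xY\le m+C$ and, by the coercivity
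of $H$,
\[
-\ps Y-\divo(\bar a\nabla Y)\le-2\divo(\bar a\gamma)+Cm .
\]
Since $|\gamma|\le Cm$, comparison and the second part of \ref{R:DG} show that, on
any interval $I=[s_1-\tau,s_1]\subset[s_0,T]$ with $\tau\le1$,
\[
\max_{I\times\RR^d}Y\le\max_xY(s_1,x)+C\sqrt\tau\max_{I\times\RR^d}Y .
\]
We fix $\tau$ with $C\sqrt\tau\le\frac12$ and iterate from $s_1=T$.
\end{proof}

\subsection{A weighted Bernstein estimate across scales}
In this paragraph, $V\in C^{1,2}([s_0,T]\times\RR^d)$ is any periodic function
such that
\begin{equation}\label{eq:Z}
\bigl|-\ps V+F_0(s,x,D^2V)+H(s,x,\nabla V)\bigr|\le Z,\qquad
\ninf V+\|V(T)\|_{C^2}\le C_1,
\end{equation}
where $Z>0$ and $F_0$ is defined in \ref{R:C1}. The constants $C$ may depend on
$C_1$, but not on $Z$. We extend $V$ and the coefficients to $s>T$ by their values
at time $T$. We say that $\cP(K,R)$ holds if
\[
|V(s,x)-V(s,x')|\le K\bigl(|x-x'|+R\bigr)\qquad\text{for all }s,x,x' .
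\]
This is a Lipschitz bound above the scale $R$. It remains true when $K$ or $R$
increases. The pair $(K,R)$ is called \emph{admissible} if
\[
0<R\le1,\qquad K^{q-1}R\ge1,\qquad K^q\ge Z .
\]
Note that admissibility implies $K\ge1$ and $K/R\le K^q$.

\begin{lemma}\label{lem:time}
If $(K,R)$ is admissible and $\cP(K,R)$ holds, then
\[
|V(s,x)-V(s',x)|\le2KR+CK^q|s-s'| .
\]
\end{lemma}

\begin{proof}
We may suppose $s<s'\le T$. Fix $s'$ and $x_0$, and let
$\chi(s,x)=2K(R^2+|x-x_0|^2)^{1/2}+C'K^q(s'-s)$. Then $|\nabla\chi|\le2K$ and
$|D^2\chi|\le CK^q$, and $|V-V(s',x_0)|\le\chi$ at time $s'$. Suppose that
$\pm(V-V(s',x_0))-\chi$ is positive somewhere on $[s_0,s']\times\RR^d$. Its maximum
is then reached at a time less than $s'$. At that point, \eqref{eq:Z} and
\eqref{eq:growth} give $C'K^q\le CK^q+Z$. This is false for a large enough $C'$.
\end{proof}

The next lemma is our version of the estimate of \cite{Kob}.

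\begin{lemma}\label{lem:Bernstein}
There is $C_2\ge1$ such that, if $(K,R)$ is admissible and $\cP(K,R)$ holds, then
$\cP(C_2K,r)$ holds with $r=RZK^{-q}$.
\end{lemma}

\begin{proof}
\emph{First step: removing the large scales.}
Let $\tau=RK^{1-q}$, let $\eta$ be a smooth probability density supported in
$[0,1]\times B_1$, and set
\[
\bar V(s,x)=\int V(s+\tau s',x+Rx')\,\eta(s',x')\,ds'dx',\qquad W=V-\bar V .
\]
By $\cP(K,R)$ and Lemma \ref{lem:time}, the oscillation of $V$ on
$[s,s+\tau]\times B_R(x)$ is at most $CKR$. Hence $\ninf W\le\Omega$, where
$\Omega=C_3KR$ for a fixed constant $C_3$. Using $K/R\le K^q$, we also get
\begin{equation}\label{eq:barV}
|\nabla\bar V|\le CK,\qquad|\ps\bar V|+|D^2\bar V|\le CK^q,\qquad
|\nabla\ps\bar V|+|D^3\bar V|\le CK^q/R .
\end{equation}

\emph{Second step: the weight.}
On $[-\Omega,\Omega]$, we define $\vp(w)=\Omega\log(2+w/\Omega)$. It satisfies
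\begin{equation}\label{eq:phi}
\tfrac13\le\vp'\le1,\qquad\vp''=-\frac{(\vp')^2}{\Omega}\le-\frac1{9\Omega}.
\end{equation}
For $\Lambda\ge1$, we set $\Psi=\vp(W)$ and
\[
\Phi(s,x,x')=\Psi(s,x)-\Psi(s,x')-\Lambda K|x-x'| .
\]
We claim that $\Phi\le\Lambda Kr$ on $[s_0,T]$ if $\Lambda$ is a large enough
constant. By \eqref{eq:barV} and \eqref{eq:phi}, the claim gives
$\cP((3\Lambda+C)K,r)$, which is the conclusion.

Suppose that the claim fails. By periodicity, $\Phi$ reaches its maximum at some
point $(s,x,x')$, and $\delta=|x-x'|>0$. Since $W(T)$ is $CK$-Lipschitz, $s<T$ if
$\Lambda$ is large. We write $w=W(s,x)$ and $w'=W(s,x')$. Then
\begin{equation}\label{eq:gap}
w-w'\ge\vp(w)-\vp(w')>\Lambda K(\delta+r),\qquad
\nabla\Psi(s,x)=\nabla\Psi(s,x')=\Lambda K\frac{x-x'}{\delta}.
\end{equation}
Let $\alpha$ and $\beta$ be maximizers for $H(s,x',\nabla V(s,x'))$ and
$F_0(s,x',D^2V(s,x'))$. With these controls frozen, we consider
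\[
\cA=-\ps-\tr\bigl(a(s,\cdot,\beta)D^2\bigr)-\alpha\cdot\nabla,\qquad
\ell=L^\Delta(s,\cdot,\alpha)-\cA\bar V(s,\cdot).
\]
We drop $s$ from the notation. By \eqref{eq:Z} and the choice of the controls,
\begin{equation}\label{eq:subsuper}
\cA W(x)\le\ell(x)+Z,\qquad\cA W(x')\ge\ell(x')-Z .
\end{equation}

\emph{Third step: the size of the Lagrangian.}
Let $E=|\alpha|^{q'}$. From \eqref{eq:barV}--\eqref{eq:gap}, we have
$|\nabla V(x')|\ge(\Lambda-C)K$. For large $\Lambda$, \eqref{eq:growth} gives
$|\alpha|\ge C^{-1}(\Lambda K)^{q-1}$. Consequently
\begin{equation}\label{eq:E}
(\Lambda K)^q\le CE,\qquad K^q+|\alpha|K\le CE/\Lambda .
\end{equation}
By \eqref{eq:barV}, the function $\cA\bar V$ is thus bounded by $CE/\Lambda$, and
its Lipschitz constant in space is at most $CE/(\Lambda R)$. In view of \ref{B} and
$R\le1$, we obtain for large $\Lambda$
\begin{equation}\label{eq:ell}
\ell(x')\ge\frac{E}{2C_0},\qquad|\ell(x)-\ell(x')|\le\frac{CE\delta}{R}.
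\end{equation}

\emph{Fourth step: absorption.}
At the maximum point, $\ps\Phi\le0$. If $\sigma_i$ is a column of
$\sigma(s,\cdot,\beta)$, the second derivative of $\Phi$ in the direction
$(\sigma_i(x),\sigma_i(x'))$ is nonpositive. Summing over $i$, and using the
equality of the gradients in \eqref{eq:gap}, we find
\[
\cA\Psi(x)-\cA\Psi(x')\ge-\frac{\Lambda K}{2\delta}\sum_i|\sigma_i(x)-\sigma_i(x')|^2
\ge-C\Lambda K\delta .
\]
On the other hand, $\cA\Psi=\vp'(W)\cA W+\Omega^{-1}a\nabla\Psi\cdot\nabla\Psi$ by
\eqref{eq:phi}. Since $a$ is Lipschitz, \eqref{eq:gap} and \eqref{eq:subsuper}
yield
\[
\cA\Psi(x)-\cA\Psi(x')\le-\bigl(\vp'(w')-\vp'(w)\bigr)\ell(x')
+|\ell(x)-\ell(x')|+2Z+\frac{C\Lambda^2K^2\delta}{\Omega}.
\]
The first term on the right is the coercive one. By \eqref{eq:phi} and
\eqref{eq:gap}, we have $\vp'(w')-\vp'(w)\ge\Lambda(\delta+r)/(9C_3R)$. We combine
these inequalities with \eqref{eq:ell} and $Z=K^qr/R$, and multiply by $R$:
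\[
\Lambda E(\delta+r)\le C\bigl(E\delta+K^qr+\Lambda^2K\delta\bigr).
\]
By \eqref{eq:E} and $K\ge1$, we have $K^q\le CE$ and
$\Lambda^2K\le C\Lambda^{2-q}E$. Therefore $\Lambda\le C(1+\Lambda^{2-q})$. As
$q>1$, this is false for large $\Lambda$, and the claim follows.
\end{proof}

We now let the source depend on the gradient, with any exponent below that of $H$.

\begin{proposition}\label{prop:grad}
Set $P=1+\ninf{\nabla V}$. If \eqref{eq:Z} holds with $Z=C_1P^{\bar q}$ for some
$0\le\bar q<q$, then $P\le C$, where $C$ also depends on $\bar q$.
\end{proposition}

\begin{proof}
We may assume that $P$ exceeds any prescribed constant. Let
\[
\ee=\frac{q-\bar q}{2q},\qquad K_0=P^{1-\ee},\qquad R_*=K_0^{1-q},\qquad
\lambda=\frac{Z}{K_0^q}=C_1P^{-q\ee}\le P^{-\ee}.
\]
For $j\ge0$, set $K_j=C_2^jK_0$ and $R_j=\max(\lambda^j,R_*)$. Each pair
$(K_j,R_j)$ is admissible, and $\cP(K_0,1)$ holds since $K_0\ge2C_1$. By Lemma
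\ref{lem:Bernstein}, $\cP(K_j,R_j)$ implies $\cP(K_{j+1},\lambda R_j)$, hence
$\cP(K_{j+1},R_{j+1})$. Fix an integer $j\ge(q-1)/\ee$, independent of $P$. Then
$R_j=R_*$, and we have proved $\cP(CP^{1-\ee},r)$ with
\[
r=\lambda R_*=C_1P^{-\ee}\rho,\qquad\rho=P^{1-q}.
\]

The pair $(P,\rho)$ is admissible too, and $\cP(P,\rho)$ is obvious. By Lemma
\ref{lem:time}, the oscillation of $V$ on any cylinder $Q_\rho$ is at most
$CP\rho$. Moreover $|-\ps V+F_0(s,x,D^2V)|\le CP^q=CP/\rho$, including for $s>T$.
Thus \ref{R:C1} gives $[\nabla V]_{\vt;Q_{\rho/2}}\le CP\rho^{-\vt}$. Since
$r<\rho/2$, we deduce for every unit vector $e$ that
\[
|\nabla V(s,x)\cdot e|\le\frac{|V(s,x+re)-V(s,x)|}{r}+CP\Bigl(\frac r\rho\Bigr)^{\vt}
\le CP^{1-\ee}+CP^{1-\ee\vt}.
\]
Hence $P\le CP^{1-\ee\vt}$, and $P$ is bounded.
\end{proof}

\subsection{A priori estimates on the gradient}
\begin{proof}[Proof of Lemma \ref{lem:apriori}]
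Let $P=1+\ninf{\nabla V}$. By Lemma \ref{lem:sup}, $V$, $\omega$ and $\gamma$ are
bounded by $C$. Therefore $|p|\le CP$ and $|\alpha|\le CP^{q-1}$. Comparing
\eqref{eq:HJB} with \eqref{eq:Z}, and setting $q_1=\max(1,q-1)$, we get
\[
\bigl|-\ps V+F_0(s,x,D^2V)+H(s,x,\nabla V)\bigr|\le C\bigl(P^{q_1}+\ninf\Gamma\bigr).
\]
In case \ref{c:a}, $\Gamma=0$. In cases \ref{c:b} and \ref{c:d}, \ref{S2} holds.
Each function $w=\partial_{y_i}u(\xi,\cdot)$ is bounded by $C$ and satisfies
$|\cA^\pi w|\le CP^q$. By \eqref{eq:row},
\[
\ninf{\nabla w}\le C\bigl(r^{-1}+rP^{q-1}\ninf{\nabla w}+rP^q\bigr),\qquad0<r\le1 .
\]
Taking for $r$ a small multiple of $P^{-q_1}$ gives $\ninf{\nabla w}\le CP^{q_1}$,
because $q-q_1\le q_1$. The same argument for $\theta$, with $r$ a small multiple
of $P^{1-q}$, gives $\ninf{\nabla\theta}\le CP^{q-1}$. From \eqref{eq:defz}, we
conclude that
\[
\ninf\Gamma\le C\bigl(P^{q_1}+\kappa P^{2q-2}\bigr).
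\]
Now $q_1<q$, and $2q-2<q$ if $\kappa=1$. Proposition \ref{prop:grad} bounds $P$,
and therefore $p$.
\end{proof}

\section{Existence and uniqueness results}\label{sec:exi}

\subsection{Solving the system for periodic data}
\begin{lemma}\label{lem:per}
Suppose that the data are periodic. In each case of Theorem \ref{thm:exi}, there
is a periodic solution to \eqref{eq:EQ}. Its feedback is bounded in some
$\cC^\vt$, with an exponent and a bound which do not depend on the period.
\end{lemma}

\begin{proof}
If $A=\{0\}$, take $M=1$. Otherwise, increase the constant $P_*$ of Lemma
\ref{lem:apriori} so that it also bounds $p(T,\cdot)$, which depends only on the
data. Then choose $M$ such that $|\hat\alpha(s,x,p)|\le M$ whenever
$|p|\le P_*+1$. Let $H^M$ be defined like $H$, with the additional constraint
$|\alpha|\le M$. Let $T_M$ be the projection onto the closed ball of radius $M$.

\emph{First step: a truncated problem.}
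Let $\vt=\vt_M$ and $R_M$ be given by Lemma \ref{lem:frozen}. We may suppose that
$\vt$ is small enough for \ref{R:EK}. Let $\mathcal K$ be the set of periodic
triples $\zz=(\omega,\gamma,\Gamma)$, with $\Gamma$ symmetric, such that
$\|\zz\|_\vt\le R_M$. It is convex and compact for the uniform norm. For
$\zz\in\mathcal K$, \ref{R:EK} provides a unique solution
$\mathsf V\in\cC^{2+\vt}$ of
\[
-\ps\mathsf V+F(s,x,\mathsf p,\mathsf N)+H^M(s,x,\mathsf p)+\omega=0,\qquad
\mathsf V(T)=V_T,
\]
where $\mathsf p=\nabla\mathsf V-\gamma$ and $\mathsf N=D^2\mathsf V-\Gamma$. It is
periodic, and its norm is bounded independently of $\zz$ and of the period. By
\ref{A3},
\[
\pi=\bigl(T_M\hat\alpha(s,x,\mathsf p),\ \hat\beta(s,x,\mathsf p,\mathsf N)\bigr)
\]
is a feedback, bounded in $\cC^{\vt_0\vt}$ in the same uniform way. We solve
\eqref{eq:u} and \eqref{eq:theta} with this feedback, and call $\mathcal T\zz$ the
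triple given by \eqref{eq:defz}. By Lemma \ref{lem:frozen},
$\mathcal T\zz\in\mathcal K$.

The map $\mathcal T$ is continuous. Indeed, let $\zz_i\to\zz$ uniformly in
$\mathcal K$. By compactness and the uniqueness in \ref{R:EK},
$\mathsf V_i\to\mathsf V$ in $C^{1,2}$. The feedbacks thus converge in
$\cC^{\vt'}$ for $\vt'<\vt_0\vt$. By \ref{R:sch} and compactness, the functions
$\theta_i$ and $\partial_\xi^ju_i$, $|j|\le2$, converge together with their
gradients, uniformly in $(\xi,s,x)$. Hence $\mathcal T\zz_i\to\mathcal T\zz$.
Schauder's theorem gives a fixed point $\zz$.

\emph{Second step: removing the truncation.}
If $A=\{0\}$, let $s_0=0$. Otherwise, let $s_0$ be the smallest time such that
$|\mathsf p|\le P_*+1$ on $[s_0,T]$. Since $\mathsf p=p$ at time $T$, we have
$s_0<T$. On $[s_0,T]$ the truncation is inactive, and $\pi$ reaches the maxima in
the equation for $\mathsf V$. Therefore $\mathsf V$ solves the linear equation
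\eqref{eq:linV} there. So does $V$, with the same $\pi$, the same $\zz$ and the
same terminal value. Hence $\mathsf V=V$ on $[s_0,T]$.

By Lemma \ref{lem:diag}, it follows that $(\mathsf p,\mathsf N)=(p,N)$, so that
$(u,\theta)$ solves \eqref{eq:EQ} on $[s_0,T]$. If $A=\RR^d$, Lemma
\ref{lem:apriori} gives $|\mathsf p|\le P_*$ on this interval. By continuity, this
forces $s_0=0$.
\end{proof}

\subsection{Existence in the whole space}
\begin{proof}[Proof of Theorem \ref{thm:exi}]
Let $\Pi:\RR^d\to\RR^d$ be a smooth periodic map equal to the identity on
$[-1,1]^d$, and set $\Pi_i(x)=i\,\Pi(x/i)$ for $i\ge1$. We replace $x$ and $y$ by
$\Pi_i(x)$ and $\Pi_i(y)$ in all the data, including $\hat\alpha$ and $\hat\beta$.
The new data are periodic. They satisfy the assumptions with constants independent
of $i$, and fall under the same case of the theorem.

Lemma \ref{lem:per} gives solutions $(u_i,\theta_i)$, whose feedbacks $\pi_i$ are
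bounded in a fixed $\cC^\vt$. By \ref{R:sch}, the functions $\theta_i$,
$u_i(\xi,\cdot)$ and $\nabla_\xi u_i(\xi,\cdot)$ are bounded in $\cC^{2+\vt}$.
Along a subsequence, $\pi_i$, $u_i$ and $\theta_i$ converge locally uniformly, and
so do the derivatives which appear in \eqref{eq:EQ}. The limit satisfies
\eqref{eq:EQ}. It has the regularity of Definition \ref{def:sol}, because it is
the bounded solution of the linear equations associated with a feedback.

It remains to check the equilibrium property, by the usual verification argument
of \cite{BKM}. Take any solution, a point $\xi=(t,y)$ with $t<T$, and
$\pi'=(\alpha',\beta')\in A\times B$. It\^o's formula on $[t+\ee,T]$ gives
\[
J_\ee=\EE\Bigl[\int_t^{t+\ee}(L+k)\,ds+u(\xi,t+\ee,X_{t+\ee})\Bigr]
+G\bigl(\xi,\EE[\theta(t+\ee,X_{t+\ee})]\bigr).
\]
We apply it again on $[t,t+\ee]$ and use Lemma \ref{lem:diag}. With $a$, $b$,
$L^\Delta$ and $k^\Delta$ evaluated at $(t,y)$ and $\pi'$, we obtain
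\[
\lim_{\ee\downarrow0}\frac{J_\ee-J_0}{\ee}
=\ps V-\omega+\tr(aN)+(\alpha'+b)\cdot p+L^\Delta+k^\Delta
\ge\ps V-\omega-F-H .
\]
The right-hand side vanishes by \eqref{eq:HJB}.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:uni}]
Consider two solutions, and denote by $\delta V$, $\delta\zz$, and so on, the
differences between the associated quantities. Suppose that they coincide on
$[s_1,T]$, which is true for $s_1=T$. We show that they coincide on
$I=[s_1-\tau,T]\cap[0,T]$, for some $\tau>0$ independent of $s_1$. All the norms
below are taken on $I\times\RR^d$. The constants may depend on the two solutions,
but not on $s_1$ or $\tau$.

The function $F+H$ is convex in $(p,N)$, and
$(-\hat\alpha-b(\hat\beta),-a(\hat\beta))$ is a continuous selection of its
subgradient. It is therefore of class $C^1$ in $(p,N)$, with this gradient.
Subtracting the two copies of \eqref{eq:HJB}, we get
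\[
-\ps\delta V+\delta\omega-\tr\bigl(\tilde a(D^2\delta V-\delta\Gamma)\bigr)
-\tilde b\cdot(\nabla\delta V-\delta\gamma)=0,\qquad\delta V(T)=0 .
\]
Here $\tilde a$ is uniformly elliptic and, by \ref{A3}, $\tilde a$ and $\tilde b$
belong to some $\cC^\vt$. We take $\vt$ smaller than the exponents of both
solutions. The Schauder estimate and the Lipschitz continuity of the selections
give
\[
\ninf{\delta\pi}\le C\bigl(\ninf{\delta p}+\ninf{\delta N}\bigr)\le C\|\delta\zz\|_\vt .
\]
Let $w$ be $\delta\theta$, or $\delta\partial_\xi^ju(\xi,\cdot)$ with $|j|\le3$. It
vanishes on $[s_1,T]$, and $|\cA^{\pi}w|\le C\ninf{\delta\pi}$, where $\pi$ is the
first feedback. Fix $\vt'\in(\vt,1)$. By \ref{R:sch}, the norms of $w$ and
$\nabla w$ in $\cC^{\vt'}$ are at most $C\ninf{\delta\pi}$. Since $w$ vanishes for
$s\ge s_1$, it follows that
\[
\|w\|_\vt+\|\nabla w\|_\vt\le C\tau^{(\vt'-\vt)/2}\ninf{\delta\pi},
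\]
uniformly in $\xi$. Restricting to the diagonal as in the proof of Lemma
\ref{lem:frozen}, we obtain
$\|\delta\zz\|_\vt\le C\tau^{(\vt'-\vt)/2}\|\delta\zz\|_\vt$. For small $\tau$,
this gives $\delta\zz=0$, then $\delta\pi=0$, and finally $\delta u=0$ and
$\delta\theta=0$ on $I$. Finitely many steps cover $[0,T]$.
\end{proof}

\section{Applications}\label{sec:appli}
In this section, the functions $f$, $g_0$, $a_0$, $\mu$, $\varrho$ and $h$ are
smooth and bounded, with bounded derivatives.

\subsection{Non-exponential discounting with a controlled covariance}
The agent chooses her drift $\alpha\in\RR^d$ and her diffusion matrix $a=\beta$.
The latter ranges over the set $B$ of symmetric matrices such that
$\nu I\le\beta\le\nu^{-1}I$, where $0<\nu<1$. We take $b=0$,
$\sigma=(2\beta)^{1/2}$ and $G=0$. Given a smooth discount function $D>0$ on
$[-T,T]$ with $D(0)=1$, and a symmetric matrix field $a_0$, the costs are
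\[
L=D(s-t)\Bigl(\frac{|\alpha|^{q'}}{q'}+f(x)\Bigr),\qquad
k=\frac{D(s-t)}2|\beta-a_0(x)|^2,\qquad g=D(T-t)g_0(x).
\]
\begin{proposition}
For all $d\ge1$, $T>0$ and $q>1$, this problem has an equilibrium given by a
solution to \eqref{eq:EQ}. The solution is unique if $q\ge2$.
\end{proposition}
Indeed, $\hat\alpha=-|p|^{q-2}p$, and $\hat\beta$ is the projection of $a_0(x)-N$
onto $B$. Theorem \ref{thm:exi} \ref{c:a} and Theorem \ref{thm:uni} apply.

\subsection{A moving reference point}
Each self measures outcomes, and weighs efforts, relative to the state in which
she finds herself. We take $\sigma=\sqrt{2\nu}I$, $b=0$, $k=0$, a single point for
$B$, and
\[
L=\mu(y,x)\frac{|\alpha|^{q'}}{q'}+f(x-y),\qquad g=g_0(x-y),\qquad\inf\mu>0 .
\]
\begin{proposition}
If $G=0$, system \eqref{eq:EQ} has a solution for every $q>1$, and it is unique if
$q\ge2$. If $q<2$, a solution exists for every $G$ satisfying \ref{A2}.
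\end{proposition}
Here $\hat\alpha=-\mu(x,x)^{1-q}|p|^{q-2}p$, and we are in case \ref{c:b} or
\ref{c:d}.

\subsection{A mean-variance criterion with exogenous factors}
Let $X^1$ be the wealth of an investor, and let $X^2,\dots,X^d$ be factors that
she does not control. She mixes finitely many strategies, with weights $\beta_l$
ranging over the simplex $B$. Thus $A=\{0\}$, $b=\sum_l\beta_lb^l(s,x)$ and
$a=\sum_l\beta_la^l(s,x)$. We assume that $b^l$ and $a^l$ are bounded and
Lipschitz. The matrices $a^l$ are uniformly elliptic and share the same entries of
indices $i,j\ge2$. Given a scalar payoff $h$, a risk aversion $\varrho(y)$ and
$\ee>0$, the self $(t,y)$ pays
\[
\frac\ee2\,\EE\int_t^T|\beta_s|^2ds-\EE[h(X_T)]
+\frac{\varrho(y)}2\operatorname{Var}\bigl(h(X_T)\bigr).
\]
\begin{proposition}
For all $T$, $\ee$ and $\varrho$, system \eqref{eq:EQ} has exactly one solution.
\end{proposition}
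To see this, take $g=-h+\frac12\varrho(y)h^2$ and $G=-\frac12\varrho(y)z^2$, the
latter being cut off outside an interval which contains the range of $h$. The
selection $\hat\beta$ is the projection onto $B$ of the vector with components
$-\ee^{-1}(\tr(a^lN)+b^l\cdot p)$. Theorem \ref{thm:exi} \ref{c:c} and Theorem
\ref{thm:uni} apply.

\end{document}
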